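\documentclass[10pt, letterpaper]{article}

\usepackage{amsmath, amssymb, amsthm, mathrsfs, mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\uc}{\underline{\mathbf{c}}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\HP}{HP}
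\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\exc}{exc}

\begin{document}

\title{On the best Newton-over-Hodge bound \\ for partial $T$-adic exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Haessig \cite{H} proved that partial $T$-adic $L$-functions are $T$-adic meromorphic, and bounded the Newton polygons of their numerators and denominators from below. We raise these bounds, extend them to arbitrary coefficients in $\Z_q$, and prove that for such coefficients no higher bound is independent of $p$. The support and the field degrees are arbitrary, and non-degeneracy is not assumed. The only hypothesis is a congruence on $p$, which is empty for the usual supports. The bounds for characters of $p$-power conductor improve accordingly.
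\end{abstract}

\tableofcontents

\section{Introduction}

Let $q=p^a$ be a prime power, and write $\Z_q\subset\Q_q$ for the unramified extensions of $\Z_p\subset\Q_p$ of degree $a$. Fix a nonempty finite set $A\subset\Z^n\setminus\{0\}$, and let
\[
f(x)=\sum_{b\in A}c_bx^b,\qquad c_b\in\Z_q .
\]
The coefficients are arbitrary. We omit a constant term, since it would only rescale the variable $s$ below by a unit. Fix also $\bd=(d_1,\dots,d_n)\in\Z_{\ge1}^n$, with least common multiple $d$. The partial $T$-adic exponential sums of $f$ are
\[
S_\bd(f,k;T):=\sum_{x_i\in\mu_{q^{kd_i}-1}}(1+T)^{\Tr_{\Q_{q^{kd}}/\Q_p}f(x_1,\dots,x_n)},
\]
and their $L$-function and $C$-function are
\[
L_\bd(f,T;s):=\exp\Big(\sum_{k\ge1}S_\bd(f,k;T)\frac{s^k}{k}\Big),\qquad
C_\bd(f,T;s):=\exp\Big(-\sum_{k\ge1}\frac{S_\bd(f,k;T)}{\prod_i(q^{kd_i}-1)}\frac{s^k}{k}\Big).
\]
Write $\prod_i(1-z^{d_i})=\sum_j\kappa_jz^j$, and set $\kappa:=\frac12\sum_j|\kappa_j|\le 2^{n-1}$. The definitions give
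\begin{equation}\label{eq:LC}
L_\bd(f,T;s)^{(-1)^{n-1}}=\prod_jC_\bd(f,T;q^js)^{\kappa_j}.
\end{equation}
For an additive character $\psi$ of $\Z_p$ of conductor $p^m$, $m\ge1$, the partial $L$-function $L_{\bd,\psi}(f;s)$ is the specialization of $L_\bd$ at $T=\pi_\psi:=\psi(1)-1$.

We identify a convex polygon with its multiset of slopes, and extend finite polygons by $+\infty$. As in \cite{H}, $\oplus$ is union of multisets, while $c\cdot\mathcal P$ and $\mathcal P+c$ scale and shift the slopes.

For Teichm\"uller coefficients, Haessig \cite[Theorem 1.1]{H} writes $L_\bd$ as a quotient of two $T$-adic entire series whose Newton polygons lie above
\[
a(p-1)\cdot\big(\HP^+(\Delta)\oplus\HP^-(\Delta)\big)^{\oplus2^{n-1}}.
\]
Here $\Delta$ is the polytope of the unfolded polynomial. In Section~\ref{sec:types} we define polygons $\HP^\pm(A,\bd)$ and positive integers $\iota\mid D$, all depending only on $A$ and $\bd$. The polygon $\HP^\pm(A,\bd)$ is obtained from $\HP^\pm(\Delta)$ by deleting slopes, often most of them (Example~\ref{ex}). We have $\iota=1$ if $A$ generates $\Z^n$ and $0$ is interior to its convex hull, and also if $A\subset\Z_{\ge0}^n$ contains the standard basis. Set $\HP(A,\bd):=\HP^+(A,\bd)\oplus\HP^-(A,\bd)$. Call $\Delta$ \emph{simplicial} if its faces not containing $0$ are simplices. We prove three theorems.

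\begin{theorem}\label{thm:bound}
Let $p\equiv1\bmod\iota$. There are $T$-adic entire $C^\pm\in1+s\Z_p[[T]][[s]]$ with
\[
C_\bd(f,T;s)=C^+/C^-\qquad\text{and}\qquad \NP_T(C^\pm)\ge a(p-1)\cdot\HP^\pm(A,\bd).
\]
Moreover, $L_\bd(f,T;s)$ is a quotient of two $T$-adic entire series in $1+s\Z_p[[T]][[s]]$ whose Newton polygons lie above $a(p-1)\cdot\HP(A,\bd)^{\oplus\kappa}$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Fix $A$, $\bd$, $k\ge1$ and $\epsilon>0$. Let $p\equiv1\bmod\iota$ be a sufficiently large prime, and let $a$ be sufficiently large in terms of $p$. Then the following hold for all $f$ outside a closed subset of $\Z_q^A$ of measure zero, with Newton slopes divided by $a(p-1)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The first $k$ slopes of the reduced numerator and denominator of $C_\bd$ are within $\epsilon$ of those of $\HP^+(A,\bd)$ and $\HP^-(A,\bd)$, respectively.
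\item The first $k$ slopes of both the reduced numerator and the reduced denominator of $L_\bd$ are within $\epsilon$ of those of $\HP(A,\bd)^{\oplus\kappa}$.
\end{enumerate}
For sufficiently large $p\equiv1\bmod D$ one may take $\epsilon=0$. If $\Delta$ is simplicial, one may do so for every prime $p\equiv1\bmod D$.
\end{theorem}

Cancelling common zeros only raises Newton polygons. Hence any polygons that depend only on $(A,\bd)$ and satisfy Theorem~\ref{thm:bound} lie on or below ours.

\begin{theorem}\label{thm:special}
Let $p\equiv1\bmod\iota$, and let $\psi$ have conductor $p^m$. Then $L_{\bd,\psi}(f;s)^{(-1)^{n-1}}$ is rational, and its reduced numerator $L^+$ and denominator $L^-$ satisfy
\[
\NP_q(L^\pm)\ \ge\ \bigoplus_{\kappa_j\ne0}\Big(p^{1-m}\cdot\HP^{\pm\operatorname{sgn}\kappa_j}(A,\bd)+j\Big)^{\oplus|\kappa_j|}.
\]
Suppose that $\Delta$ is simplicial, $p\equiv1\bmod D$ and $p\nmid d$. Then for every $R$ there are $q$ and $f$ such that, for all large $m$, the two sides have the same slopes $\le Rp^{1-m}$.
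\end{theorem}

The lower bounds include the Teichm\"uller case. Our proof of sharpness varies the coefficients over all of $\Z_q$, and we do not prove Theorem~\ref{thm:sharp} within the Teichm\"uller subfamily; see Remark~\ref{rem:teich}. Its thresholds for $p$ and $a$ depend on $k$. For $p\not\equiv1\bmod\iota$, Remark~\ref{rem:otherp} gives a refinement of the bounds of \cite{H} that we do not claim is optimal.

Partial zeta functions are due to Wan \cite{W01,W03}, and $T$-adic sums to Liu and Wan \cite{LW}. Our starting point is the twisted trace formula of Haessig \cite{H0,H}, which rests on an unfolding construction of Faltings and Wan. In \cite{H0} the right form of a Newton-over-Hodge statement for partial sums is left open. Fu and Wan \cite{FW} used symmetric and exterior powers to remove cancelling factors from moment $L$-functions, and our factorization is in the same spirit. For $\bd=(1,\dots,1)$, the convergence of generic Newton polygons as $p\to\infty$ is the subject of a conjecture of Wan \cite{W04}. See Zhu \cite{Z} and Ren \cite{Ren} for conductor $p$, and \cite[Section 7]{LW} for the $T$-adic question.

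Results on non-degenerate polynomials cannot give Theorem~\ref{thm:sharp}. For instance, take $\bd=(2,3)$ and a vertex $b$ of $\conv(0,A)$ with $b_1b_2\neq0$. The unfolded polynomial then has the face polynomial $c_b(\sum_jy_{1,j}^{b_1})(\sum_jy_{2,j}^{b_2})$, so it is degenerate for all $f$ and $p$. We use two other arguments. In Section~\ref{sec:minors} we expand minors of the Dwork matrix in $1/p$ and continue them to $p=-1$, where they become Gram determinants. In Sections~\ref{sec:power} and~\ref{sec:indep} we show that the eigenvalues satisfy no algebraic relation of bounded degree, which excludes further cancellation. That argument borrows from the method of moments for monodromy groups \cite{K}, and from the use of long periodic orbits for linear cocycles \cite{BV}.

\section{Symmetry types and Hodge polygons}\label{sec:types}

In this section we define the polygons and compare them with those of \cite{H}. Set $N:=\sum d_i$. Let $\be_{i,j}$ ($1\le i\le n$, $j\in\Z/d_i\Z$) be the standard basis of $\Z^N$, and let $P\be_{i,j}:=\be_{i,j+1}$. For $b\in A$ and $j\in\Z/d\Z$ put $b^{(j)}:=\sum_ib_i\be_{i,j}$, and let $\tilde A$ be the set of these vectors. The vector $v=b^{(j)}$ determines $b$, which we call its \emph{color} $\col(v)$. The vectors of color $b$ form one $P$-orbit, of size $o_b$ say. The unfolded polynomial and its polytope are
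\[
G(y):=\sum_{j\in\Z/d\Z}\ \sum_{b\in A}c_by^{b^{(j)}}=\sum_{b\in A}\frac{d}{o_b}\,c_b\sum_{\col(v)=b}y^v,\qquad \Delta:=\conv(0,\tilde A).
\]

For a finite set $Z$ of vectors, let $\cone(Z)$ be the cone it spans and $\cone^\circ(Z)$ the relative interior. Both are $\{0\}$ if $Z=\emptyset$. The \emph{weight} of $u\in\cone(Z)$ is
\[
w(u):=\min\Big\{\sum\lambda_v:\ u=\sum_{v\in Z}\lambda_vv,\ \lambda_v\ge0\Big\}.
\]
The \emph{components} of $Z$ are the parts of the unique finest partition $Z=\bigsqcup Z_l$ with $\Q Z=\bigoplus\Q Z_l$. Weights are unchanged on passing to a face of the cone, and they add over components.

A \emph{face} is the intersection $Y$ of $\tilde A$ with a face of $\cone(\tilde A)$. It is \emph{stable} if $PY=Y$. Averaging a supporting linear form over $P$ shows that the stable faces consist of the vectors whose colors lie in a given face of $\cone(A)$. For stable $Y$ put
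\[
\Theta_Y:=(\Z^N\cap\Q Y)/\Z Y .
\]
Let $\iota$ be the least positive integer killing all the groups $\Theta_Y$. In the two cases named in the introduction, each $\Z Y$ is a coordinate sublattice, so $\iota=1$.

The map $P$ permutes the components of a stable face. From each $P$-orbit of sets arising as such components, choose one member that contains a vector $b^{(0)}$. Let $\XX$ be the set of chosen members, and let $\XX(Y)$ consist of those that are components of $Y$. The translates $P^lX$ of $X\in\XX$ are the components of the set of all vectors having a color that occurs in $X$. Hence \emph{distinct members of $\XX$ have distinct sets of colors}.

For $X\in\XX$, let $g_X$ be the size of its $P$-orbit. Let $\Aut(X)$ be the group of linear automorphisms of $\Q X$ that permute $X$ and preserve colors. It contains $\sigma_X:=P^{g_X}|_{\Q X}$. Put
\[
\Lambda_X:=\iota^{-1}\Z X,\qquad M_X:=\Lambda_X\cap\cone^\circ(X),\qquad
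\Gamma_X:=\Hom(\Lambda_X/\Z X,\C^\times)\rtimes\Aut(X).
\]
The finite group $\Gamma_X$ acts on the span $\C[M_X]_r$ of the monomials $y^u$ with $u\in M_X$ and $w(u)=r$; a character $\zeta$ sends $y^u$ to $\zeta(u)y^u$. For a representation $\rho$ of $\Gamma_X$ and $\theta\in\Lambda_X/\Z X$, let $\rho[\theta]$ be the subspace on which each $\zeta$ acts by $\zeta(\theta)$. Put
\[
H_\rho(z):=\sum_r\dim\Hom_{\Gamma_X}(\rho,\C[M_X]_r)\,z^r .
\]
Let $D$ be the least positive integer with $D(\Lambda_X\cap\Q Z)\subset\Z Z$ for all $Z\subset X\in\XX$. Then $\iota\mid D$, and the weights of $M_X$ lie in $D^{-1}\Z$.

A \emph{type} $\omega$ is a stable face $Y$ together with an irreducible representation $\rho_X$ of $\Gamma_X$ for each $X\in\XX(Y)$. An element $\theta\in\Theta_Y\subset\iota^{-1}\Z Y/\Z Y$ has a component $\theta_X\in\Lambda_X/\Z X$. If $\theta$ lies in the subgroup $\Theta_Y^P$ fixed by $P$, then $\sigma_X$ fixes $\theta_X$. Put
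\[
\chi_\omega:=\sum_{\theta\in\Theta_Y^P}\ \prod_{X\in\XX(Y)}\Tr\big(\sigma_X\mid\rho_X[\theta_X]\big),\qquad
H_\omega(z):=\prod_{X\in\XX(Y)}H_{\rho_X}(z^{g_X}).
\]
When $\iota=1$, we simply have $\chi_\omega=\prod_X\Tr(\sigma_X\mid\rho_X)$. We define $\HP^\pm(A,\bd)$ to have slope $r$ with multiplicity the coefficient of $z^r$ in
\[
\sum_\omega\max(\pm\chi_\omega,0)\,H_\omega(z).
\]

For comparison, let $v_m(r)$ be the multiplicity of a primitive $m$-th root of unity as an eigenvalue of $P$ on the span of the monomials $y^u$, $u\in\Z^N\cap\cone(\tilde A)$, of weight $r$. The polygon $\HP^\pm(\Delta)$ of \cite{H} has slope $r$ with multiplicity $\sum_{m\mid d,\ \mu(m)=\pm1}v_m(r)$, where $\mu$ is the M\"obius function.

\begin{lemma}\label{lem:compare}
Each $\chi_\omega$ is an integer, and $\HP^\pm(A,\bd)$ is a submultiset of $\HP^\pm(\Delta)$.
\end{lemma}

\begin{proof}
Fix bases of all the spaces $\Hom_{\Gamma_X}(\rho,\C[M_X]_r)$. Given $\omega$ and basis vectors $\phi_X:\rho_X\to\C[M_X]_{r_X}$, form
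\[
V:=\bigoplus_{\theta\in\Theta_Y^P}\ \bigotimes_{X\in\XX(Y)}\ \bigotimes_{l=0}^{g_X-1}P^l\phi_X(\rho_X[\theta_X]).
\]
Multiplication identifies $V$ with a space of Laurent polynomials whose exponents lie in $\Z^N\cap\cone^\circ(Y)$ and have weight $\sum g_Xr_X$. The sum of all these spaces is direct. The map $P$ permutes the $g_X$ factors belonging to $X$ cyclically, so $\Tr(P\mid V)=\chi_\omega$.

For $k$ prime to $d$, the map $Q:\be_{i,j}\mapsto\be_{i,kj}$ preserves colors, fixes each $b^{(0)}$, and satisfies $QP=P^kQ$. It therefore restricts to an element of each $\Aut(X)$, permutes $\Theta_Y^P$, and preserves $V$. Thus $P$ and $P^k$ are conjugate on $V$, and all primitive $m$-th roots of unity occur in $V$ with a common multiplicity $v_m(V)$. Hence $\chi_\omega=\sum_{m\mid d}\mu(m)v_m(V)$ is an integer, and $\max(\pm\chi_\omega,0)\le\sum_{\mu(m)=\pm1}v_m(V)$. Now sum over the spaces $V$ of a given weight.
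\end{proof}

\begin{example}\label{ex}
Let $\bd=(d,\dots,d)$, and let $A$ span $\Q^n$. Then $g_X=d$ and $\Aut(X)=1$. So $\HP^-(A,\bd)$ is empty, and $\HP^+(A,\bd)$ has slopes $d\,w(u)$ for $u\in\Z^n\cap\cone(A)$. It has $O(r^n)$ slopes up to $r$, whereas $\HP^+(\Delta)$ has on the order of $r^{nd}$.

Next let $\bd=(1,d)$ and $A=\{b\ne0:|b_1|+|b_2|\le h\}$ with $h\ge2$. Then $\Delta$ is simplicial, $\iota=1$, $\XX=\{\tilde A\}$, $\Gamma_X=\mathfrak S_d$, and $\sigma_X$ is a $d$-cycle. The trace of $\sigma_X$ is $(-1)^j$ on the hook $(d-j,1^j)$, which has dimension $\binom{d-1}{j}$, and is zero on the other irreducibles. Divide the number of slopes up to $r$ by the number of points of $\Z^N$ of weight at most $r$. For $\HP(A,\bd)$ the ratio tends to $2^{d-1}/d!$. For $\HP^+(\Delta)\oplus\HP^-(\Delta)$ its limit is at least $1/d$.
\end{example}

\section{Structure of the $C$-function}\label{sec:structure}

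From now on $p\equiv1\bmod\iota$. Nonzero constants are $T$-adic units, so we may fix an isomorphism $\overline{\Q}_p\cong\C$. Set $t:=\log(1+T)$ and $K:=\C((\varpi))$, where $\varpi$ is a root of $t$ of sufficiently divisible order. We write $\ord=\ord_T$ and give $K$ the corresponding absolute value. We use Serre's Fredholm theory \cite{S} over $K$. The coefficient of $y^u$ in $F$ is written $[y^u]F$.

Let $B_X$ be the Banach space over $K$ with orthonormal basis $\{t^{w(u)}y^u\}_{u\in M_X}$. Let $\psi_p(y^u):=y^{u/p}$ for $u\in p\Lambda_X$, and $\psi_p(y^u):=0$ otherwise. For $\bc\in\C^A$ put
\[
G_X(\bc;y):=\sum_{v\in X}\bc_{\col(v)}y^v,\qquad \alpha_X(\bc):=\psi_p\circ\exp(tG_X(\bc;y)).
\]
The entry of $\alpha_X(\bc)$ in row $u$ and column $v$ is $t^{w(v)-w(u)}[y^{pu-v}]\exp(tG_X)$. Its part of degree $k$ in $\bc$ vanishes unless $k+w(v)\ge pw(u)$, and so has order at least
\begin{equation}\label{eq:entry}
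\max\big((p-1)w(u),\ (1-1/p)k\big).
\end{equation}
Thus $\alpha_X(\bc)$ is completely continuous, and its expansion in powers of $\bc$ converges in operator norm.

Since $(p-1)\Lambda_X\subset\Z X$, the operator $\alpha_X(\bc)$ commutes with $\Gamma_X$. For irreducible $\rho$ it induces an operator $\alpha_\rho(\bc)$ on $B_\rho:=\Hom_{\Gamma_X}(\rho,B_X)$. Bases of the spaces $t^r\Hom_{\Gamma_X}(\rho,\C[M_X]_r)$ form an orthonormal basis of $B_\rho$, in which a row of weight $r$ has order at least $(p-1)r$. Below, $\rho$ runs over the irreducibles of all the $\Gamma_X$, those of different $X$ being regarded as different.

For $\uc=(\bc_0,\dots,\bc_{a-1})\in(\C^A)^a$ put
\[
\alpha_X(\uc):=\alpha_X(\bc_{a-1})\cdots\alpha_X(\bc_0)=\psi_p^a\circ\exp\Big(t\sum_{i<a}G_X(\bc_i;y^{p^i})\Big),
\]
and define $\alpha_\rho(\uc)$ likewise. Let $\tau$ be the Frobenius automorphism of $\Q_q$. We attach to $f$ the sequence $\uc(f)$ with $\bc_{i,b}=(d/o_b)\tau^i(c_b)$. In this section $\alpha_X$ and $\alpha_\rho$ are evaluated at $\uc(f)$. For a type $\omega$ put
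\[
E_\omega(s):=\det\Big(I-s\bigotimes_{X\in\XX(Y)}\alpha_{\rho_X}^{\,g_X}\Big),\qquad
C^\pm:=\prod_\omega E_\omega^{\max(\pm\chi_\omega,0)}.
\]
These series are $T$-adic entire. If $Y=\emptyset$, then $E_\omega=1-s$.

\begin{theorem}\label{thm:factor}
$C_\bd(f,T;s)=\prod_\omega E_\omega^{\chi_\omega}=C^+/C^-$.
\end{theorem}

\begin{proof}
We begin as in \cite[Section 4]{H0}. Setting $y_{i,j}=x_i^{q^{kj}}$ identifies the domain of summation with the character group of $\Z^N/(q^k-P)\Z^N$. The summand becomes $F(y):=\exp(t\sum_{i<ak}G^{\tau^i}(y^{p^i}))$. By orthogonality,
\begin{equation}\label{eq:trace}
\frac{S_\bd(f,k;T)}{\prod_i(q^{kd_i}-1)}=\sum_{u\in\Z^N}[y^{q^ku-Pu}]F .
\end{equation}
Suppose that $u$ contributes. Since $(q^k-P)^{-1}=\sum_{l\ge0}q^{-k(l+1)}P^l$ preserves $\cone(\tilde A)$, we have $u\in\cone^\circ(Y)$ for a face $Y$. Now $q^ku$ is the sum of $Pu$ and of vectors of $\tilde A$, and all these summands must lie in $\cone(Y)$. So $Y$ is stable, and only monomials from $Y$ are used. In particular $q^ku-Pu\in\Z Y$. As $q\equiv1\bmod\iota$, the class $\theta$ of $u$ lies in $\Theta_Y^P$.

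Fix $Y$ and $\theta$. Write $u=\sum_X\sum_{l<g_X}P^lu_{X,l}$, where the $u_{X,l}\in M_X$ run independently through the class $\theta_X$. The coefficient in \eqref{eq:trace} factors over the components of $Y$. Let $F_X$ be the factor of $F$ coming from $X$, and write $g=g_X$ and $u_l=u_{X,l}$. The orbit of $X$ contributes
\[
\sum_{u_0,\dots,u_{g-1}}[y^{q^ku_0-\sigma_Xu_{g-1}}]F_X\cdot\prod_{l=1}^{g-1}[y^{q^ku_l-u_{l-1}}]F_X .
\]
The matrix of $\alpha_X^k$ on monomials is $([y^{q^ku-v}]F_X)_{u,v}$. So this sum equals
\[
\Tr\big(\alpha_X^{kg}\sigma_X\mid B_X[\theta_X]\big)=\sum_\rho\Tr(\sigma_X\mid\rho[\theta_X])\,\Tr(\alpha_\rho^{kg}).
\]
Hence \eqref{eq:trace} equals $\sum_\omega\chi_\omega\prod_X\Tr(\alpha_{\rho_X}^{kg_X})$. Exponentiating gives the theorem.
\end{proof}

Let $\mathcal O$ be the ring of integers of a finite extension of $\Q_q$ over which every $\rho$ is realized.

\begin{lemma}\label{lem:integral}
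The series $\det(I-s\alpha_\rho)$ and $E_\omega$ have coefficients in $\mathcal O[[T]]$, and $C^\pm$ has coefficients in $\Z_p[[T]]$.
\end{lemma}

\begin{proof}
Let $E$ be the Artin--Hasse exponential, and define $\pi_i\in T\Z_p[[T]]$ by $E(\pi_i)=(1+T)^{p^i}$. Each coefficient of $\pi_i$ tends to $0$ $p$-adically as $i\to\infty$. Given $c\in\Z_q$, write $c=\sum_ip^i\zeta_i$ with $\zeta_i^q=\zeta_i$, and put
\[
\gamma_k:=p^{-k}\sum_i\pi_i^{p^k}\zeta_i\in T^{p^k}\Q_q[[T]],\qquad J_c(z):=\sum_{k\ge1}\ \sum_{0\le l<k}\tau^l(\gamma_k)z^{p^l}.
\]
Since $\sum_k\gamma_k=tc$, we have
\[
\exp\big(tcz+J_{\tau c}(z^p)-J_c(z)\big)=\exp\Big(\sum_k\tau^k(\gamma_k)z^{p^k}\Big)=\prod_iE(\pi_i\zeta_iz)\in\Z_q[z][[T]].
\]
For $\bc\in\Z_q^A$ put $J_\bc:=\sum_{v\in X}J_{\bc_{\col(v)}}(y^v)$. The coefficient of $z^{p^l}$ in $J_c$ has order at least $p^{l+1}$, so multiplication by $\exp(J_\bc)$ is an automorphism of $B_X$ commuting with $\Gamma_X$. By the last display, $\exp(J_{\tau\bc})\alpha_X(\bc)\exp(-J_\bc)$ has a matrix over $\Z_q[[T]]$ on the monomials $y^u$. The product of the $a$ conjugates of this operator under $\tau$ is $\exp(J_\bc)\alpha_X\exp(-J_\bc)$, where $\bc=\bc_0$.

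Choose a $\Gamma_X$-stable lattice $\rho_{\mathcal O}$ in $\rho$, and $\mathcal O$-bases of the modules $\Hom_{\Gamma_X}(\rho_{\mathcal O},\mathcal O[M_X]_r)$. In these bases the conjugated operator has a matrix over $\mathcal O[[T]]$. The same holds for its powers and for tensor products. Rescaling basis vectors does not change principal minors, so the first assertion follows.

The action of $\Gamma_X$ on monomials is defined over $\Z_p$, because $\iota\mid p-1$. An automorphism of $\overline\Q_p/\Q_p$ therefore permutes the types and preserves the integers $\chi_\omega$. It also rotates the sequence $\uc(f)$, which does not change traces of powers. So it fixes $C^\pm$.
\end{proof}

\section{Newton-over-Hodge}\label{sec:noh}

Let $r_{\rho,1}\le r_{\rho,2}\le\cdots$ be the weights of the basis of $B_\rho$. For $\uc\in(\C^A)^a$, list the nonzero eigenvalues $\lambda_{\rho,i}$ of $\alpha_\rho(\uc)$ by increasing order, adding zeros if the list is finite. Put $\mu_{\rho,i}:=\ord\lambda_{\rho,i}/(a(p-1))$. We drop $\rho$ from the notation when it is fixed.

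\begin{lemma}\label{lem:hodge}
For every $k$, we have $\mu_1+\dots+\mu_k\ge r_1+\dots+r_k$.
\end{lemma}

\begin{proof}
By Cauchy--Binet, the coefficient of $(-s)^k$ in $\det(I-s\alpha_\rho(\uc))$ is
\begin{equation}\label{eq:CB}
\sum_{I_0,\dots,I_{a-1}}\ \prod_{i<a}\det\alpha_\rho(\bc_i)_{I_{i+1},I_i},
\end{equation}
where the $I_i$ are sets of $k$ indices and $I_a=I_0$. A minor with row set $I$ has order at least $(p-1)\sum_{j\in I}r_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The slopes of $E_\omega$, divided by $a(p-1)$, are the numbers $\sum_Xg_X\mu_{\rho_X,i_X}$. The $k$ smallest may be indexed by a \emph{lower set} $I$ of tuples $(i_X)$, that is, a set closed under decreasing coordinates. Such a set meets each line parallel to an axis in an initial segment. So Lemma~\ref{lem:hodge} gives $\sum_I\mu_{\rho_X,i_X}\ge\sum_Ir_{\rho_X,i_X}$ for each $X$. Thus $\NP_T(E_\omega)$ lies above $a(p-1)$ times the polygon whose slopes are counted by $H_\omega$. Taking products, and using Theorem~\ref{thm:factor} and Lemma~\ref{lem:integral}, proves the assertion on $C^\pm$.

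The positive $\kappa_j$ have sum $\kappa$, and the negative ones have sum $-\kappa$. So \eqref{eq:LC} has $\kappa$ factors $C^+(q^js)$ and $\kappa$ factors $C^-(q^js)$ in its numerator, and likewise in its denominator. Since $\ord q=0$, the assertion on $L_\bd$ follows.
\end{proof}

\begin{remark}\label{rem:otherp}
For any $p$, the first part of the proof of Theorem~\ref{thm:factor} writes \eqref{eq:trace} as a sum over stable faces $Y$ of traces on the monomials in $\Z^N\cap\cone^\circ(Y)$. Decompose this space directly under the group of automorphisms of $\Z^N\cap\Q Y$ that permute $Y$ and preserve colors. Give each irreducible $\rho$ the exponent $\Tr(P\mid\rho)$. The proofs of Lemmas~\ref{lem:compare}, \ref{lem:integral} and~\ref{lem:hodge} then apply with no congruence. They give the lower bounds of Theorems~\ref{thm:bound} and~\ref{thm:special} for all $p$, with polygons that are again submultisets of $\HP^\pm(\Delta)$.
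\end{remark}

\section{Leading minors for large $p$}\label{sec:minors}

In this section we show that Lemma~\ref{lem:hodge} is generically close to an equality. The first two lemmas use the usual absolute value on $\C$.

\begin{lemma}\label{lem:gram}
Let $Z$ be a finite set generating $\Z^k$, let $U\subset\cone^\circ(Z)$ be finite, and let $h>0$. For $u\in U$ and $\xi\in\R^k$ put $\Phi_u(\xi):=h\sum_{x\in Z}e^{\langle x,\xi\rangle}-\langle u,\xi\rangle$. Let $p\to\infty$ through integers with $pU-U\subset\Z^k$. Then
\[
\log\Big|\det\Big([y^{pu-v}]\exp\Big(ph\sum_{x\in Z}y^x\Big)\Big)_{u,v\in U}\Big|=p\sum_{u\in U}\min\Phi_u+O(\log p).
\]
In particular, the determinant is nonzero for large $p$.
\end{lemma}

\begin{proof}
Since $u$ is a combination of all $x\in Z$ with positive coefficients, $\Phi_u$ grows at least linearly at infinity. Its Hessian is positive definite. Let $\xi_u$ be the point where it is minimal. By Cauchy's formula, the $(u,v)$ entry is
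\[
I_{uv}(p)=(2\pi)^{-k}\int_{[-\pi,\pi]^k}\exp\big(p\Phi_u(\xi_u+i\eta)+\langle v,\xi_u+i\eta\rangle\big)\,d\eta .
\]
As $Z$ generates $\Z^k$, the real part of $\Phi_u(\xi_u+i\eta)$ is maximal only at $\eta=0$. For $\lambda>0$ consider also
\[
J_{uv}(\lambda):=\int_{\R^k}\exp\big(-\lambda\Phi_u(\xi)+\langle v,\xi\rangle\big)\,d\xi ,
\]
which converges because $u+v/\lambda\in\cone^\circ(Z)$. Define $a_{uv}(\epsilon)\in\R[[\epsilon]]$ by expanding
\[
\exp\Big(-\epsilon^{-2}\big(\Phi_u(\xi_u+\epsilon\eta)-\Phi_u(\xi_u)\big)+\langle v,\xi_u+\epsilon\eta\rangle\Big)
\]
in powers of $\epsilon$ and integrating each term over $\eta\in\R^k$. Each term is a polynomial times a Gaussian. Laplace's method (see \cite[Theorem 7.7.5]{Ho}) gives the complete asymptotic expansions
\[
I_{uv}(p)\sim(2\pi)^{-k}p^{-k/2}e^{p\Phi_u(\xi_u)}a_{uv}(ip^{-1/2}),\qquad
J_{uv}(\lambda)\sim\lambda^{-k/2}e^{-\lambda\Phi_u(\xi_u)}a_{uv}(\lambda^{-1/2}).
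\]
It therefore suffices to show that the formal series $\det(a_{uv})$ is not zero.

For $\Xi=(\xi^{(u)})\in(\R^k)^U$ put $\Phi(\Xi):=\sum_u\Phi_u(\xi^{(u)})$, and let $\Xi_0:=(\xi_u)$. By multilinearity,
\[
\det J(\lambda)=\int e^{-\lambda\Phi(\Xi)}\det\big(e^{\langle v,\xi^{(u)}\rangle}\big)_{u,v}\,d\Xi .
\]
Use polar coordinates $\Xi=\Xi_0+x\vartheta$. We have $\Phi(\Xi)-\Phi(\Xi_0)=x^2\phi(x,\vartheta)$, with $\phi$ positive and real analytic for all real $x$. By strict convexity, $\varrho:=x\sqrt\phi$ has positive derivative in $x$ and maps $\R$ onto $\R$. So $x$ is a real analytic function of $(\varrho,\vartheta)$. Integrating over the sphere gives
\[
\det J(\lambda)=e^{-\lambda\Phi(\Xi_0)}\int_0^\infty e^{-\lambda\varrho^2}W(\varrho)\,d\varrho\qquad(\lambda>0),
\]
where $W$ is real analytic on $\R$ and the integral converges absolutely.

Suppose that $\det(a_{uv})=0$. Then the last integral decays faster than any power of $\lambda$. By Watson's lemma the Taylor series of $W$ at $0$ vanishes. Hence $W=0$, and $\det J(1)=0$. But
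\[
J_{uv}(1)=\int_{\R^k}e^{\langle u,\xi\rangle}e^{\langle v,\xi\rangle}\exp\Big(-h\sum_{x\in Z}e^{\langle x,\xi\rangle}\Big)d\xi
\]
is the Gram matrix of linearly independent functions. This is a contradiction.
\end{proof}

For $X\in\XX$ and $r\ge0$, let $U:=\{u\in M_X:w(u)\le r\}$ and $w(U):=\sum_{u\in U}w(u)$. Define the \emph{excess}
\[
\exc_{X,r}(\bc):=\ord\det\big([y^{pu-v}]\exp(tG_X(\bc;y))\big)_{u,v\in U}-(p-1)w(U)\ \ge0 .
\]
Let $\mathbf 1\in\C^A$ have all coordinates $1$. Let $\bc^*_b:=1$ if the vectors of color $b$ are vertices of $\Delta$, and $\bc^*_b:=0$ otherwise.

\begin{lemma}\label{lem:excess}
Fix $X$ and $r$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\exc_{X,r}(\mathbf 1)=o(p)$ as $p\to\infty$.
\item $\exc_{X,r}(\mathbf 1)=0$ for all large $p\equiv1\bmod D$.
\item If $\Delta$ is simplicial, then $\exc_{X,r}(\bc^*)=0$ for all primes $p\equiv1\bmod D$, and the leading coefficient of the determinant is a $p$-adic unit.
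\end{enumerate}
\end{lemma}

\begin{proof}
(i) The determinant is an entire function $\mathcal D(t)$ of a complex variable $t$. For $|t|\le p$ its entries are bounded by $e^{p|X|}$, so $|\mathcal D(t)|\le e^{C_1p}$. Fix $0<h<1$. The matrix is block diagonal for the cosets of $\Z X$, and at $t=ph$ Lemma~\ref{lem:gram} applies to each block with $Z=X$. Write $u=\sum\lambda_xx$ with $\lambda_x\ge0$ and $\sum\lambda_x=w(u)$. The inequality $he^z-\lambda z\ge\lambda\log h+\lambda-\lambda\log\lambda$ gives
\[
\sum_{u\in U}\min\Phi_u\ge w(U)\log h-C_2 .
\]
Here $C_1,C_2$ are independent of $h$ and $p$. The Schwarz lemma gives $|\mathcal D(ph)|\le h^{\ord\mathcal D}e^{C_1p}$. Comparing the two estimates,
\[
\limsup_{p\to\infty}\frac{\ord\mathcal D}{p}\le w(U)+\frac{C_1+C_2}{\log(1/h)} .
\]
Now let $h\to0$.

(ii) We use the facial decomposition of \cite{W93} and \cite[Section 6]{LW}. The coefficient of $t^{(p-1)w(U)}$ in the determinant is $\det(b_{uv})$, where $b_{uv}$ is the coefficient of $t^{pw(u)-w(v)}$ in the $(u,v)$ entry. The cone of $X$ is the disjoint union of the sets $\cone^\circ(Z)$, where $Z$ is the part of $X$ on a face of $\conv(0,X)$ not containing $0$, possibly the empty face.

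Let $u\in\cone^\circ(Z)$. Choose a linear form $\ell$ with $\ell\le1$ on $X$ and equality exactly on $Z$. Then $\ell\le w$, with equality exactly on $\cone(Z)$. A term of $b_{uv}$ comes from a relation $pu=v+\sum n_xx$ with $pw(u)=w(v)+\sum n_x$. Applying $\ell$ shows that $v\in\cone(Z)$, and that $n_x=0$ for $x\notin Z$. So $(b_{uv})$ is block triangular.

Since $(p-1)u\in\Z Z$, the diagonal block of $Z$ splits further along the cosets of $\Z Z$. The block of $Z=\emptyset$, if present, is $(1)$. On the other blocks,
\[
b_{uv}=[y^{pu-v}]\exp\Big(\sum_{x\in Z}y^x\Big)=p^{w(v)-pw(u)}\,[y^{pu-v}]\exp\Big(p\sum_{x\in Z}y^x\Big).
\]
These blocks are invertible for large $p$ by Lemma~\ref{lem:gram}.

(iii) A face of $\conv(0,X)$ not containing $0$ is a face of $\conv(0,Y)$ when $X$ is a component of $Y$: extend $\ell$ by zero on the other components. It is thus a face of $\Delta$, and its vertices are linearly independent. The decomposition in (ii) holds with $Z$ replaced by these vertices. In the coordinates they define, a block is indexed by $\theta+I$, where $\theta\in(0,1]^k$, $(p-1)\theta\in\Z^k$, and $I\subset\Z_{\ge0}^k$ is a lower set.

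The block is the restriction to $I$ of a tensor product of matrices $(1/(n_i-j)!)_{i,j\ge0}$, one for each coordinate $\theta_l$. Here $n_i=(p-1)\theta_l+pi$, and entries with $j>n_i$ are zero. By Vandermonde's formula, the leading minor of size $N'$ of such a matrix is $\prod_{i<N'}p^ii!/n_i!$. Each factor is a $p$-adic unit, because $\lfloor n_i/p\rfloor=i$. So each matrix is the product of a lower and an upper triangular matrix whose diagonal entries are $p$-adic units. Such a factorization passes to tensor products and restricts to lower sets.
\end{proof}

Fix $R\ge0$ in $D^{-1}\Z$ and $0\le\eta<1/(2D)$. Call $p$ \emph{$(R,\eta)$-good} if for all $X$ and all $r\le R$ there is a $\bc$ with $\exc_{X,r}(\bc)\le\eta(p-1)$.

For such $p$ and $r\le R$, consider the minor of $\alpha_\rho(\bc)$ on the basis vectors of weight at most $r$. It is a series in $\varpi$ with coefficients in $\C[\bc]$. The determinant defining $\exc_{X,r}$ is the product of these minors, with exponents $\dim\rho$. So the order of each minor exceeds $(p-1)\sum_{r_i\le r}r_i$ by at most $\eta(p-1)$. Let $h_{\rho,r}\in\C[\bc]$ be its first nonzero coefficient. Let $\cU\subset\C^A$ be the affine open set on which no $h_{\rho,r}$ vanishes, and let $n_\rho:=\#\{i:r_{\rho,i}\le R\}$.

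The next proof isolates a principal minor, as in \cite{Z} and \cite[Section 2]{Ren}.

\begin{theorem}\label{thm:slopes}
Let $p$ be $(R,\eta)$-good and $\uc\in\cU^a$. Then
\[
|\mu_{\rho,i}-r_{\rho,i}|\le\eta\quad(i\le n_\rho),\qquad \mu_{\rho,i}\ge R+1/D-\eta\quad(i>n_\rho).
\]
As functions of $\uc$, the coefficients of $\Pi_\rho:=\prod_{i\le n_\rho}(1-\lambda_{\rho,i}s)$ lie in $\C[\cU^a][[\varpi]]$.
\end{theorem}

\begin{proof}
Let $k\le n_\rho$ satisfy $r_k<r_{k+1}$, and let $I=\{1,\dots,k\}$. On $\cU$, the $(I,I)$ minor has constant order $(p-1)(r_1+\dots+r_k+\eta')$ with $0\le\eta'\le\eta$. Any other set of $k$ indices has total weight larger by at least $1/D$. Suppose that exactly $j\ge1$ of the sets in a term of \eqref{eq:CB} differ from $I$. Then at most $2j$ factors are not $(I,I)$ minors. The order of this term thus exceeds that of the term with all $I_i=I$ by at least $(p-1)j(1/D-2\eta')>0$.

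So \eqref{eq:CB} has order $a(p-1)(r_1+\dots+r_k+\eta')$, with leading coefficient $\prod_ih_{\rho,r_k}(\bc_i)$. By convexity and Lemma~\ref{lem:hodge}, the sum $\sum_{i\le k}(\mu_i-r_i)$ lies in $[0,\eta]$ for every $k\le n_\rho$. It is nonnegative for $k=n_\rho+1$. Taking differences gives the inequalities.

It follows that $n_\rho$ is the abscissa of a vertex of the Newton polygon. Rescale $s$ by a power of $\varpi$ corresponding to the normalized slope $R+1/(2D)$. After division by a power of $\varpi$, the Fredholm determinant is congruent modulo $\varpi$ to a unit of $\C[\cU^a]$ times $s^{n_\rho}$. Weierstrass preparation over $\C[\cU^a][[\varpi]]$ gives the last assertion.
\end{proof}

\section{Power sums with $p$-power exponents}\label{sec:power}

Expanding tensor powers of $\alpha_X(\uc)$ in $\uc$ produces polynomials in power sums with exponents $p^i$. In this section we show that these give all invariants, up to a multiplier of small weight. The prime $p$ is fixed.

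We use the unit equation theorem \cite{ESS}: in a finitely generated subgroup of the multiplicative group of a field of characteristic zero, the equation $x_1+\dots+x_m=1$ has only finitely many solutions with no vanishing nonempty subsum.

\begin{lemma}\label{lem:unit}
Let $z_1,\dots,z_m$ be nonzero elements of a field of characteristic zero. Suppose that $\sum_j\pm z_j^{p^i}=0$ for all $i\ge0$, with signs independent of $i$. Then for each $j$ there is $j'\ne j$ such that $z_{j'}/z_j$ is a root of unity.
\end{lemma}

\begin{proof}
Partition each sum into minimal vanishing subsums. For infinitely many $i$, the subsum containing the $j$-th term has the same index set. Let $j'\neq j$ lie in this set. Divide the subsum by its $j$-th term. The unit equation theorem shows that $(z_{j'}/z_j)^{p^i}$ takes only finitely many values for these $i$.
\end{proof}

For $\bk=(k_X)\in\Z_{\ge0}^{\XX}$, let $Z_\bk\subset\bigoplus_X(\Q X)^{k_X}$ be the colored set with one copy of $X$ in each summand $\Q X$. Put $\Lambda_\bk:=\iota^{-1}\Z Z_\bk$ and $\Gamma_\bk:=\prod_X\Gamma_X\wr\mathfrak S_{k_X}$. This group acts on the Laurent polynomial ring $\C[\Lambda_\bk]$ and on its fraction field $\C(\Lambda_\bk)$. A Laurent polynomial has \emph{weight at most $r$} if its exponents lie in $\cone(Z_\bk)$ and have weight at most $r$.

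Let $\cS_a$ be the polynomial ring over $\C$ in variables $\Sigma_{b,i}$, for $b\in A$ and $0\le i<a$, and let $\cS:=\bigcup_a\cS_a$. Define
\[
\ev_\bk:\cS\to\C[\Lambda_\bk]^{\Gamma_\bk},\qquad \Sigma_{b,i}\mapsto\sum_{v\in Z_\bk,\ \col(v)=b}y^{p^iv}.
\]

\begin{lemma}\label{lem:field}
The prime ideals $\ker\ev_\bk$ are pairwise distinct. For $a$ large in terms of $\bk$, the fraction field of $\ev_\bk(\cS_a)$ is $\C(\Lambda_\bk)^{\Gamma_\bk}$.
\end{lemma}

\begin{proof}
Let $\phi$ and $\phi'$ be $\C$-embeddings of $\C(\Lambda_\bk)$ and $\C(\Lambda_{\bk'})$ in a common field, with $\phi\ev_\bk=\phi'\ev_{\bk'}$. We claim that $\bk=\bk'$ and $\phi'\in\phi\Gamma_\bk$.

Fix a color, and let $v\in Z_\bk$ and $v'\in Z_{\bk'}$ run over its vectors. No two of the $\phi(y^v)$ differ by a root of unity, and likewise for the $\phi'(y^{v'})$. By Lemma~\ref{lem:unit} there is a bijection $v\mapsto v'$ with $\phi'(y^{v'})=\zeta_v\phi(y^v)$, where $\zeta_v$ is a root of unity. The equation for $i=0$ reads $\sum(\zeta_v-1)y^v=0$, so every $\zeta_v$ is $1$.

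Together, these bijections extend to a linear isomorphism $\Z Z_\bk\to\Z Z_{\bk'}$ that preserves colors and takes components to components. The members of $\XX$ have distinct color sets. Hence $\bk=\bk'$, and the isomorphism lies in $\prod_X\Aut(X)\wr\mathfrak S_{k_X}$. After composing with it, $\phi$ and $\phi'$ agree on all $y^v$. They then differ by a character of $\Lambda_\bk/\Z Z_\bk$. This proves the claim.

Two equal kernels would give such embeddings, so the first assertion follows. Let $F$ be the fraction field of $\ev_\bk(\cS)$. By the claim, every automorphism over $F$ of an algebraic closure of $\C(\Lambda_\bk)$ fixes $\C(\Lambda_\bk)^{\Gamma_\bk}$. So $F$ equals this field. It is finitely generated, so finitely many $\Sigma_{b,i}$ suffice.
\end{proof}

The ring $\C[\Lambda_\bk\cap\cone(Z_\bk)]$ need not be finite over $\ev_\bk(\cS)$, since power sums have nontrivial common zeros. The next result replaces finiteness.

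\begin{theorem}\label{thm:multiplier}
Fix $\bk$ and $\epsilon>0$. There is an integer $a_1$ such that, for every large $r$, some nonzero $\delta_r\in\C[\Lambda_\bk]^{\Gamma_\bk}$ of weight at most $\epsilon r$ satisfies
\[
\delta_rH\in\ev_\bk(\cS_{a_1})\qquad\text{for all $H\in\C[\Lambda_\bk]^{\Gamma_\bk}$ of weight at most $r$.}
\]
\end{theorem}

\begin{proof}
Let $m:=|Z_\bk|$; we may assume $m\ge1$. For $1\le m'\le m$, the common zeros in $(\C^\times)^{m'}$ of all the sums $\sum_jx_j^{p^i}$ form a variety cut out by finitely many of them. By Lemma~\ref{lem:unit} it is covered by the countably many hypersurfaces $x_j=\zeta x_{j'}$ with $j\neq j'$ and $\zeta$ a root of unity. Each irreducible component therefore lies in one of them. By the Nullstellensatz there are positive integers $a_0,L,\nu,C$ such that, for each $m'$,
\begin{equation}\label{eq:null}
\prod_{j\ne j'}\big((x_j/x_{j'})^L-1\big)^\nu=\sum_{i<a_0}F_i(x)\sum_{j=1}^{m'}x_j^{p^i},
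\end{equation}
where the $F_i$ are Laurent polynomials whose exponents have $\ell^1$-norm at most $C$. Put
\[
c:=(C+1)^{-m}/(\nu m^2),\qquad C':=(m^2+1)m^2L .
\]
Choose an integer $h\ge1$ with $C'<\epsilon(cp^h-C')$. Put $Q:=p^{m^2h}$ and $r_0:=(cp^h-C')Q$. Take $a_1\ge m^2h+a_0$ so large that Lemma~\ref{lem:field} applies, and set $\mathcal R:=\ev_\bk(\cS_{a_1})$. Define
\[
\delta:=\prod_{l\in\{0,h,\dots,m^2h\}}\ \prod_{v\ne v'}\big(y^{Lp^lv}-y^{Lp^lv'}\big)^{Q/p^l},
\]
where $(v,v')$ runs over ordered pairs in $Z_\bk$. It is nonzero and invariant, and it is a polynomial of degree at most $C'Q$ in the $y^v$.

We claim that $\delta^{\lceil r/r_0\rceil}y^u$ is integral over $\mathcal R$ whenever $u\in\Lambda_\bk\cap\cone(Z_\bk)$ and $w(u)\le r$. The integral closure of $\mathcal R$ in $\C(\Lambda_\bk)$ is a normal Noetherian domain. So it suffices to test each discrete valuation $\val$ of $\C(\Lambda_\bk)$ that is nonnegative on $\mathcal R$. Such a valuation is trivial on $\C^\times$. If $\val y^v\ge0$ for all $v\in Z_\bk$, there is nothing to prove. Otherwise, scale it so that $\min_v\val y^v=-1$. Then $\val y^u\ge-w(u)$, and we must show that $\val\delta\ge r_0$.

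Let $z_1,z_2,\dots$ be the monomials $y^v$ of a color at which the minimum is attained, with $\val z_1=-1$. Put $\eta_j:=\val(z_j/z_1)\ge0$. One of the $m$ disjoint intervals $(\eta,(C+1)\eta]$, with $\eta=(C+1)^{-i}$ and $1\le i\le m$, contains no $\eta_j$. Fix this $\eta$, and let $J:=\{j:\eta_j\le\eta\}$.

Let $l\le m^2h$, and put $x_j:=(z_j/z_1)^{p^l}$. For $i<a_0$ we have $\sum_jz_j^{p^{l+i}}\in\mathcal R$, and so $\val\sum_jx_j^{p^i}\ge p^l$. Removing the terms with $j\notin J$ gives
\[
\val\sum_{j\in J}x_j^{p^i}\ge(C+1)\eta p^l .
\]
Apply \eqref{eq:null} to $(x_j)_{j\in J}$. Since $\val F_i\ge-C\eta p^l$, the right side has valuation at least $\eta p^l$. Hence some pair $j\ne j'$ satisfies
\[
\val\big((z_j/z_{j'})^{Lp^l}-1\big)\ge cp^l .
\]

Among the $m^2+1$ levels $0,h,\dots,m^2h$, the same pair occurs at two levels $l<l'$. Put $x:=(z_j/z_{j'})^{Lp^l}$. As $\val(x-1)>0$ and the residue characteristic is zero,
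\[
\val(x-1)=\val\big(x^{p^{l'-l}}-1\big)\ge cp^{l+h}.
\]
So one factor of $\delta$, taken with its exponent, has valuation at least $-LQ+cp^hQ$. Every other factor has valuation at least $-LQ$. Thus $\val\delta\ge r_0$, which proves the claim.

For invariant $H$ of weight at most $r$, the element $\delta^{\lceil r/r_0\rceil}H$ is now integral over $\mathcal R$, and it lies in the fraction field of $\mathcal R$. Let $\delta'\neq0$ lie in the conductor of $\mathcal R$ in its normalization, and set $\delta_r:=\delta'\delta^{\lceil r/r_0\rceil}$. Its weight is at most $C'Qr/r_0+O(1)$, which is less than $\epsilon r$ for large $r$.
\end{proof}

\section{Independence of the eigenvalues}\label{sec:indep}

We first treat matrix entries, and then eigenvalues. For each $X\in\XX$, let $V_X\subset B_X$ be a finite-dimensional $\Gamma_X$-stable subspace, with a continuous equivariant projection $\pr:B_X\to V_X$. Put $\cE:=\prod_X\End_{\Gamma_X}(V_X)$. Let $[\uc]\in\cE$ be the tuple of the maps $\pr\circ\alpha_X(\uc)|_{V_X}$.

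\begin{lemma}\label{lem:density}
Fix $\nu\ge1$. For all large $a$, no nonzero polynomial over $K$ of degree at most $\nu$ on $\cE$ vanishes at $[\uc]$ for all $\uc\in(\C^A)^a$.
\end{lemma}

\begin{proof}
Consider the finitely many $\bk$ with $\sum k_X\le\nu$. For each, choose $\delta_\bk\in\cS\setminus\ker\ev_\bk$ that lies in every $\ker\ev_{\bk'}$ not contained in $\ker\ev_\bk$. This is possible because $\ker\ev_\bk$ is prime. The completed tensor product $B_\bk$ of the $B_X^{\otimes k_X}$ has orthonormal basis $t^{w(u)}y^u$, for $u\in\Lambda_\bk\cap\cone^\circ(Z_\bk)$. It projects equivariantly onto $V_\bk:=\bigotimes_XV_X^{\otimes k_X}$. For $H\in\cS_a$ put
\[
\Omega_\bk(H):=\pr\circ\,\psi_p^a\circ\ev_\bk(H)\in\End_{\Gamma_\bk}(V_\bk).
\]
We claim that $\Omega_\bk(\delta_\bk\cS_a)$ spans $\End_{\Gamma_\bk}(V_\bk)$ over $K$ for large $a$. It suffices to show that a given $\beta\in\End_{\Gamma_\bk}(V_\bk)$ is a limit, as $a\to\infty$, of elements of these spans. Indeed, tuples close to a basis are bases.

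Since $B_\bk\subset\C[\Lambda_\bk]((\varpi))$, we may choose a basis $\phi_j$ of $V_\bk$ in $\C[\Lambda_\bk][[\varpi]]$ whose reductions $\bar\phi_j$ modulo $\varpi$ are linearly independent. Laurent polynomials are dense in $B_\bk$, so there are Laurent polynomials $\phi_j'\in B_\bk$ with $\pr\phi_j'=\beta\phi_j$. Fix a norm on $\Lambda_\bk\otimes\R$ that is at least $1$ on nonzero lattice points. Choose $0<\epsilon\le1/4$ and $C>0$ so that the closed $\epsilon$-balls about the exponents of the $\phi_j'$ lie in $\cone(Z_\bk)$ and have weight at most $C$.

Apply Theorem~\ref{thm:multiplier} with $r=Cp^a$, and multiply $\delta_r$ by $\ev_\bk(\delta_\bk)$. For all large $a$ we obtain a nonzero invariant $\delta\in\C[\Lambda_\bk]$, with exponents of norm at most $\epsilon p^a/2$, such that
\begin{equation}\label{eq:mult}
\delta H\in\ev_\bk(\delta_\bk\cS_a)\qquad\text{for all invariant $H$ of weight at most $Cp^a$.}
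\end{equation}
The $\delta\bar\phi_j$ are linearly independent, and for large $a$ their exponents have norm at most $\epsilon p^a$. So there are Laurent polynomials $\ell_i$ over $\C[[\varpi]]$, with exponents of norm at most $\epsilon p^a$, such that $[y^0](\ell_i\delta\phi_j)$ is $1$ for $i=j$ and $0$ otherwise. To get them, solve these conditions modulo $\varpi$ and then invert a matrix congruent to the identity.

The Laurent polynomial $H:=\sum_i\phi_i'(y^{p^a})\ell_i$ has weight at most $Cp^a$, and
\[
\psi_p^a(H\delta\phi_j)=\phi_j'+\sum_i\phi_i'\sum_{u\ne0}\big([y^{p^au}]\ell_i\delta\phi_j\big)\,y^u .
\]
The coefficient $[y^{p^au}]\ell_i\delta\phi_j$ is a $\C[[\varpi]]$-combination of coefficients of $\phi_j$ at exponents of norm at least $p^a\|u\|/2$. As $\phi_j\in B_\bk$, its order is at least $c_1p^a\|u\|-c_2$, with constants $c_1>0$ and $c_2$ independent of $a$ and $u$. So the double sum tends to $0$ in $B_\bk$, and $\pr\circ\,\psi_p^a\circ H\delta$ tends to $\beta$ on $V_\bk$.

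Since $\beta$ is equivariant, this remains true when $H$ is replaced by its average over $\Gamma_\bk$. That average is a $K$-combination of invariants to which \eqref{eq:mult} applies. The claim follows.

Now let $\Psi\ne0$ have degree at most $\nu$. Its part of multidegree $\bk$ has the form $(\beta_X)\mapsto\Psi_\bk(\bigotimes\beta_X^{\otimes k_X})$, for a linear form $\Psi_\bk$ on $\End_{\Gamma_\bk}(V_\bk)$. We have
\[
\bigotimes_X\alpha_X(\uc)^{\otimes k_X}=\psi_p^a\circ\exp\Big(t\sum_{b\in A}\sum_{i<a}\bc_{i,b}\ev_\bk(\Sigma_{b,i})\Big).
\]
By \eqref{eq:entry}, $\Psi([\uc])$ lies in $\C[\uc]((\varpi))$. If it vanishes for all $\uc$, then comparing coefficients of the monomials in $\uc$ gives
\[
\sum_\bk\Psi_\bk(\Omega_\bk(H))=0\qquad\text{for all }H\in\cS_a .
\]
Among the $\bk$ with $\Psi_\bk\ne0$, choose one whose kernel is minimal. The kernels are distinct by Lemma~\ref{lem:field}. So for $H\in\delta_\bk\cS_a$ all the other terms vanish. The claim now gives $\Psi_\bk=0$, a contradiction.
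\end{proof}

\begin{theorem}\label{thm:indep}
Let $p$ be $(R,\eta)$-good, and fix $\nu\geq1$. The following holds for all large $a$. Let $\Psi\neq0$ be any polynomial over $K$ of degree at most $\nu$ in variables $z_{\rho,i}$ $(i\le n_\rho)$, symmetric in the variables of each $\rho$. Then $\Psi(\lambda_{\rho,i})\ne0$ for some $\uc\in\cU^a$.
\end{theorem}

\begin{proof}
Fix $\bc^\circ\in\cU$, and write $\alpha^\circ:=\alpha_\rho(\bc^\circ)$. Let $V_\rho\subset B_\rho$ be the generalized eigenspace of its first $n_\rho$ eigenvalues, with the Riesz projection onto it. By Theorem~\ref{thm:slopes}, all other eigenvalues have larger order. Write $V_\rho=\bigoplus_\mu V_{\rho,\mu}$ according to the order $\mu$ of the eigenvalues. Take $V_X:=\bigoplus_\rho\rho\otimes V_\rho$, so that $\cE=\prod_\rho\End(V_\rho)$. Put
\[
\cE':=\prod_{\rho,\mu}\End(V_{\rho,\mu}),\qquad \mathsf A:=\big(t^{-\mu}\alpha^\circ|_{V_{\rho,\mu}}\big)\in\cE' .
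\]
The eigenvalues of $\mathsf A$ are units. By Cayley--Hamilton, the powers $\mathsf A^k$, $k\in\Z$, are bounded.

For fixed $(\rho,\mu)$, write operators $\beta$ on $B_\rho$ in blocks $\beta_{ij}$ for the $\alpha^\circ$-stable decomposition into $\bigoplus_{\mu'<\mu}V_{\rho,\mu'}$, $V_{\rho,\mu}$, and the remaining summand. The Schur complements $\beta_{22}-\beta_{21}\beta_{11}^{-1}\beta_{12}$ define a rational map $\mathsf S:\cE\dashrightarrow\cE'$. It is dominant, being the identity on block diagonal elements. Let $\mathsf D$ be the product, over all $(\rho,\mu)$, of the principal minors on $\bigoplus_{\mu'\le\mu}V_{\rho,\mu'}$.

If $F\ne0$ has degree at most $\nu$ on $\cE'$, then $\mathsf D^{\nu+1}(F\circ\mathsf S)$ is a nonzero polynomial on $\cE$ of bounded degree, divisible by $\mathsf D$. By Lemma~\ref{lem:density} there is $a_1$, independent of $F$, for which its value at $[\uc]$ is a nonzero element of $\C[\uc]((\varpi))$. That element is nonzero at some point of $\cU^{a_1}$. The space of such $F$ is finite-dimensional. So there are finitely many $\uc^{(j)}\in\cU^{a_1}$, with $\mathsf D([\uc^{(j)}])\ne0$, such that the points $\mathsf S_j:=\mathsf S([\uc^{(j)}])$ satisfy
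\begin{equation}\label{eq:unisolvent}
\max_j|F(\mathsf A^k\mathsf S_j)|\ge c\,\|F\|\qquad(\deg F\le\nu,\ k\ge0)
\end{equation}
for some $c>0$. For $k=0$ this is the equivalence of norms. It extends to all $k$ because $\mathsf A^{\pm k}$ is bounded.

Append $k$ copies of $\bc^\circ$ to $\uc^{(j)}$. The resulting operator on $B_\rho$ is $(\alpha^\circ)^k\beta$, where $\beta=\alpha_\rho(\uc^{(j)})$. Fix $\mu$, and put $\mathsf N:=t^{-\mu}\alpha^\circ$. As $k\to\infty$, we have $\mathsf N^{-k}\to0$ on the first summand. We have $\mathsf N^k\to0$ on the third, because its Fredholm determinant there has no zero in the closed unit disc. Multiplying the first block row of $I-s\mathsf N^k\beta$ by $\mathsf N^{-k}$ therefore gives
\[
\begin{pmatrix}-s\beta_{11}&-s\beta_{12}&-s\beta_{13}\\-s\mathsf A^k\beta_{21}&I-s\mathsf A^k\beta_{22}&-s\mathsf A^k\beta_{23}\\0&0&I\end{pmatrix}+o(1),
\]
uniformly for bounded $s$. The displayed matrix differs from the identity by an operator of bounded rank and norm. So a nonzero constant multiple of $\det(I-s\mathsf N^k\beta)$ equals
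\[
\det(-s\beta_{11})\,\det\big(I-s\mathsf A^k\mathsf S_j\mid V_{\rho,\mu}\big)+o(1).
\]
The eigenvalues of $\mathsf A^k\mathsf S_j$ and their inverses are bounded. We apply continuity of roots for each $\mu$. The first factor accounts for the eigenvalues belonging to smaller $\mu'$. Thus the first $n_\rho$ eigenvalues of $(\alpha^\circ)^k\beta$ are $t^{k\mu}(z+o(1))$, where $z$ runs over the eigenvalues of $\mathsf A^k\mathsf S_j$ on the spaces $V_{\rho,\mu}$.

Given $\Psi$, multiply the variables belonging to $V_{\rho,\mu}$ by $t^{k\mu}$, and scale the result to a polynomial $\Psi_k$ of Gauss norm $1$. Evaluating $\Psi_k$ at eigenvalues defines a polynomial $F$ on $\cE'$ of degree at most $\nu$. The map $\Psi_k\mapsto F$ is linear and injective, so $\|F\|$ has a positive lower bound independent of $\Psi$ and $k$. By \eqref{eq:unisolvent}, so does $|F(\mathsf A^k\mathsf S_j)|$ for some $j$. The errors $o(1)$ change this value by $o(1)$, uniformly in $\Psi$. This proves the theorem for $a=a_1+k$ with $k$ large.
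\end{proof}

\section{Sharpness of the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose $R\in D^{-1}\Z$ at least as large as the first $k$ slopes of each of the three polygons, or as all their slopes if there are fewer. Choose $\eta>0$ with $N\eta<\min(\epsilon,1/(2D))$. By Lemma~\ref{lem:excess}(i), every large $p$ is $(R,\eta)$-good. For the last two assertions of the theorem, parts (ii) and (iii) of that lemma allow $\eta=0$.

By \eqref{eq:LC} and Theorem~\ref{thm:factor}, $L_\bd^{(-1)^{n-1}}$ is the product of the factors
\begin{equation}\label{eq:terms}
\Big(1-s\,q^j\prod_{X\in\XX(Y)}\lambda_{\rho_X,i_X}^{\,g_X}\Big)^{\kappa_j\chi_\omega}
\end{equation}
over all $0\le j\le N$, all $\omega$ and all $(i_X)$. The factors with $j=0$ give $C_\bd$. Call $\sum_Xg_Xr_{\rho_X,i_X}$ the weight of the factor.

Suppose that $\uc(f)\in\cU^a$. We have $\sum_Xg_X\le N$. So by Theorem~\ref{thm:slopes}, a factor of weight at most $R$ has normalized slope within $N\eta$ of its weight. Every other factor has normalized slope at least $R+1/D-N\eta>R+N\eta$. It remains to show that the factors of weight at most $R$ have distinct roots.

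Consider the terms $q^j\prod_Xz_{\rho_X,i_X}^{g_X}$ with all $i_X\le n_{\rho_X}$. The monomial determines $\XX(Y)$, hence $Y$, as well as $\omega$ and $(i_X)$. The coefficient determines $j$. So the product $\Psi$ of the differences of these terms, over ordered pairs of distinct indices, is nonzero. It is symmetric in the variables of each $\rho$, and its degree does not depend on $a$. By Theorems~\ref{thm:slopes} and~\ref{thm:indep}, for large $a$ its value at the eigenvalues is a nonzero element of $\C[\cU^a][[\varpi]]$. Hence there is a nonzero $F\in\C[\uc]$ such that the theorem holds whenever $F(\uc(f))\ne0$.

Finally, $c\mapsto(\tau^ic)_{i<a}$ induces an isomorphism $\Q_q\otimes_{\Q_p}\overline\Q_p\cong\overline\Q_p^{\,a}$. So $F(\uc(f))$ is a nonzero polynomial in the $\Z_p$-coordinates of $(c_b)\in\Z_q^A$. Its zero set is closed and has measure zero.
\end{proof}

\begin{remark}\label{rem:teich}
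For fixed $p$, the condition $\uc(f)\in\cU^a$ excludes only $O(aq^{|A|-1})$ of the polynomials with Teichm\"uller coefficients. So for large $a$, the series $C^\pm$ have the slopes given in Theorem~\ref{thm:sharp}(i) for most such $f$. This settles (i) for Teichm\"uller coefficients when $\HP^-(A,\bd)$ is empty, as it is for the sums of Liu and Wan. In general, what remains open for Teichm\"uller coefficients is the absence of common roots.
\end{remark}

\section{Specialization of Newton-over-Hodge}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
For $H\in\mathcal O[[T]]$ we have $\ord_qH(\pi_\psi)\ge p^{1-m}\ord H/(a(p-1))$. By Theorem~\ref{thm:bound}, the specialization of $C^\pm$ is $p$-adic entire, and its $q$-adic Newton polygon lies above $p^{1-m}\cdot\HP^\pm(A,\bd)$. By \eqref{eq:LC}, $L_{\bd,\psi}$ is $p$-adic meromorphic. The Euler product of \cite[Section 2]{H} does not use the Teichm\"uller hypothesis, and it shows that the coefficients of $L_{\bd,\psi}$ lie in $\Z[\zeta_{p^m}]$. Rationality follows from the Borel--Dwork criterion, as in \cite[Section 4]{H}. Replacing $s$ by $q^js$ adds $j$ to the slopes, so \eqref{eq:LC} also gives the lower bound.

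For the last assertion, we may take $R\ge0$ in $D^{-1}\Z$. The prime $p$ is $(R,0)$-good, and $\bc^*\in\cU$. Since $p\nmid d$, the polynomial $f^*$ with coefficients $(o_b/d)\bc^*_b$ is defined over $\Z_p$. Apply Lemma~\ref{lem:integral} and the proof of Theorem~\ref{thm:slopes} to $f^*$ with $a=1$. They show that $h_{\rho,r}(\bc^*)\in\mathcal O$. For each $X$, the product $\prod_\rho h_{\rho,r}(\bc^*)^{\dim\rho}$ is a unit by Lemma~\ref{lem:excess}(iii), so each factor is a unit.

Take $a$ large, and choose $f$ as in the proof of Theorem~\ref{thm:sharp}, so close to $f^*$ that all $h_{\rho,r}(\bc_i)$ are units. At each vertex up to $n_\rho$, the coefficient of $\det(I-s\alpha_\rho)$ is then a power of $T$ times a unit of $\mathcal O[[T]]$. So its specialization has $q$-adic slopes $p^{1-m}r_{\rho,i}$ for $i\le n_\rho$, and all its other slopes exceed $Rp^{1-m}$. By Weierstrass preparation, $\Pi_\rho$ lies in $\mathcal O[[T]][s]$ and specializes to the factor having the first $n_\rho$ slopes.

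The value at the eigenvalues of the polynomial $\Psi$ from the previous section is thus a nonzero element of $\mathcal O[[T]]$. It has finitely many zeros in the open unit disc, so it is nonzero at $\pi_\psi$ for large $m$. For such $m$, the factors \eqref{eq:terms} of weight at most $R$ keep distinct roots. If also $Rp^{1-m}<1$, then only $j=0$ contributes slopes $\le Rp^{1-m}$, and the result follows.
\end{proof}

\end{document}
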